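\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}
\newtheorem{ques}[thm]{Question}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\mathcal{G}}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Pos}{Pos}

\title[The quasi-isometry type of the Reidemeister graph]{The quasi-isometry type of the Reidemeister graph is a complete knot invariant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove that two knots whose $S^2$-Reidemeister graphs are quasi-isometric are equal up to mirroring. This answers a question of Lackenby, and shows that the completeness theorem of Barbensi and Celoria does not depend on the choice of moves. The proof recovers the knot group and its peripheral structure from the loops in the graph.
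\end{abstract}
\maketitle

\section{Introduction}

The \emph{$S^2$-Reidemeister graph} $\G_S(K)$ of a knot $K$ records its diagrams on the sphere, two of which are adjacent when they differ by one Reidemeister move. Barbensi and Celoria \cite{BC} showed that its isomorphism type determines $K$ up to mirroring, by reconstructing diagrams from triangles and valences. An analogous theorem has since been proved for grid diagrams \cite{BCMT}, and finite characterising subgraphs are studied further in \cite{Oz}.

Triangles and valences are fragile, however. They change with the set of moves, and a quasi-isometry ignores them altogether. What is known at large scales does not tell knots apart: all these graphs are one-ended and none is hyperbolic \cite{BC}, while distances are at most polynomial in the crossing number \cite{La} and can be quadratic \cite{HN}. Lackenby asked whether the quasi-isometry type is still a complete invariant \cite[Section 6]{BC}. To our knowledge, no two knots were known to have graphs that are not quasi-isometric.

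Our aim is to answer his question, and the idea is the following. A long finger of a knot can be tied into a connected sum. Pulling the summands through one another gives loops of Reidemeister moves, which cannot be contracted without first retracting the finger. We show that quasi-isometries recognise such configurations, and we use them as probes. Moving a probe around the complement of one knot moves its counterpart around the complement of the other, and this gives a homomorphism between the knot groups.

Section \ref{s:graph} describes loops in the graph in terms of mapping class groups of $3$-manifolds. In Section \ref{s:local} we construct the configurations above (Proposition \ref{p:decor}) and prove that a quasi-isometry matches them up (Propositions \ref{p:exist}--\ref{p:unique}). Section \ref{s:global} shows that their positions can be followed consistently. In Section \ref{s:complete} we deduce the main result:

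\begin{thm}\label{t:main}
Let $K$ and $K'$ be knots in $S^3$. The graphs $\G_S(K)$ and $\G_S(K')$ are quasi-isometric if and only if $K'$ is $K$ or its mirror image.
\end{thm}

Suppose that $\mathcal M$ is a finite set of local moves, such that each of them is a bounded composition of Reidemeister moves, and conversely. The graph built from $\mathcal M$ is quasi-isometric to $\G_S(K)$ through the identity on vertices. So we also settle a second question from \cite[Section 6]{BC}:

\begin{cor}
For every such $\mathcal M$, and in particular for a minimal generating set of Reidemeister moves, the corresponding graph is a complete knot invariant up to mirroring.
\end{cor}

Several of our tools come from elsewhere. The description of loops of knots by mapping classes, and the braiding of summands, are those of Hatcher and Budney \cite{Ha,Bu}. Fundamental groups at a fixed scale have been used to distinguish box spaces, warped cones and lamplighters \cite{DK,FNL,Ge}. The triangle count in Lemma \ref{l:fixed} is modelled on Kneser--Haken finiteness and Dunwoody's tracks \cite{Du}.

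\section{The graph}\label{s:graph}

We draw knots in $S^2\times I$, and cap off with two balls to obtain $S^3$. The upper ball, called the \emph{top}, is the base point of every knot group. As in \cite{BC}, an \emph{arc} is an edge of the projection; any subinterval of the knot is a \emph{strand}. We write $\Mod(M)$ for the group of isotopy classes of homeomorphisms of $M$ fixing $\partial M$ pointwise.

A \emph{path} is a sequence of specified Reidemeister moves and identifications of isotopic diagrams, and its length is the number of moves. (Two paths through the same vertices differ by loops of length at most $2$.) A move \emph{touches} the arcs that meet the disc where it is performed; there are at most nine. A path carries the arcs it does not touch to arcs of its last diagram. It also determines a homeomorphism taking the first knot to the last, which we denote by the same letter. A loop \emph{fixes} an arc if it does not touch it and carries it to itself, with its direction. The other arcs form its \emph{support}.

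Throughout, \emph{bounded} means bounded in terms of constants chosen earlier, independently of the diagram in which we work. Our diagrams will have far more arcs than any bounded number. We often choose loops, submanifolds or isotopies inside a bounded portion of a diagram. There are finitely many such portions, so the choices can be made from a finite list, and we call them bounded too. We never need to estimate a bound.

A bounded loop can have huge support: it may add a curl at one end of a long row of equal curls and remove one at the other, or rotate a nearly symmetric diagram. Call a bounded loop \emph{tame} if its support is bounded. Products of boundedly many tame loops, and their conjugates by bounded paths, are tame. Set
\[\Lambda(a,b,c,d)=[[a^2,b^2],[c^2,d^2]].\]

\begin{lemma}\label{l:law}
The value of $\Lambda$ on four bounded loops at a diagram is tame.
\end{lemma}
\begin{proof}
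Number the $n$ arcs along the knot. Away from a bounded set, a bounded loop takes consecutive arcs to consecutive arcs, and it preserves or reverses their cyclic order. Its square therefore acts on $\Z/n$ by $i\mapsto i+\rho+e(i)$, where $e$ is bounded, and locally constant away from a bounded set. The commutator of two such maps has the same form with $\rho=0$. Two maps with $\rho=0$ commute at every arc far enough from their exceptional sets.
\end{proof}

Let $S$ be a proper subset of the arcs. Remove from $S^2$ a thin neighbourhood of the other arcs, leaving a surface $P_S$. The \emph{window} $W_S$, of \emph{size} $|S|$, is the exterior of the knot in $P_S\times I$. Apart from balls lying over single regions, there are finitely many windows of each size. Every component of a window has connected complement in $S^3$, so it is irreducible and has connected boundary. We tacitly argue one component at a time.

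A \emph{hole} is a submanifold $E\subset S^2\times I$, disjoint from the knot and homeomorphic to the exterior of a non-trivial knot. Its complement in $S^3$ is a solid torus $V(E)$. It is \emph{essential} in a submanifold of $S^3$ if $\partial E$ is incompressible there; otherwise it lies in a ball there. Every incompressible torus in a window bounds a hole. By the JSJ theorem \cite{JS}, a window has finitely many disjoint \emph{maximal holes}, unique up to isotopy, into which every essential hole can be isotoped. We record two facts.
\begin{itemize}
\item[(H1)] Let $E\subset\widehat E$ be holes, with $E$ essential in $\widehat E$. In any larger manifold, one is essential if and only if the other is.
\item[(H2)] An element of $\pi_1W$ that conjugates a non-abelian subgroup of the group of an essential hole $E$ into $\pi_1E$ lies in $\pi_1E$. No element conjugates such a subgroup into the group of a disjoint essential hole.
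\end{itemize}
The first holds because an inessential $\widehat E$ lies in a ball. The second holds because the edge groups of the tree dual to the boundary tori are abelian.

\begin{lemma}\label{l:mod}
For a window $W$, the group $\Mod(W)$ is the direct product of the groups of its maximal holes. For a hole $E\subset W$, the map $\Mod(E)\to\Mod(W)$ is injective if $E$ is essential, and trivial otherwise.
\end{lemma}
\begin{proof}
A homeomorphism supported in a ball is trivial. An element of $\Mod(E)$ is determined by its action on $\pi_1E$ \cite{Wa}. If $E$ is essential, this can be read from the action on $\pi_1W$, based on $\partial W$. This proves the injectivity statements.

An element of $\Mod(W)$ can be made to preserve the complement $W_0$ of the maximal holes. By irreducibility it can be made to fix any compressing disc for $\partial W$. Cutting $W_0$ along such discs leaves balls, collars of holes, and atoroidal manifolds with incompressible boundary. Each of the last has a single boundary component of genus at least $2$, which is fixed pointwise. Give it a geometrically finite hyperbolic structure. Since the marked conformal boundary determines this structure \cite{Ma}, our map is homotopic to an isometry, which is the identity because it fixes the surface group. By \cite{Wa} the map is then isotopic rel $\partial W$ to one supported in the maximal holes.
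\end{proof}

\begin{lemma}\label{l:monodromy}
A loop supported in $S$ has a \emph{monodromy} in $\Mod(W_S)$, and every element occurs. There is a universal constant $s_0$ such that loops supported in $S$ with equal monodromy differ by a product of conjugates of loops of length at most $s_0$. For bounded loops and windows this product is bounded.
\end{lemma}
\begin{proof}
The loop is an isotopy inside $P_S\times I$, followed by an identification $h\times\mathrm{id}$ with $h$ supported in $P_S$. Let $P$ be a component of $P_S$. Then $h$ fixes the homotopy classes of the projected strands in $P$, and these connect all its boundary circles. So the fixed subgroup of $h_*$ surjects onto $H_1(P)$, hence onto every nilpotent quotient of $\pi_1P$. Free groups are residually nilpotent, so $h_*$ is the identity, and $h$ is isotopic to the identity rel $\partial P$. Thus we have a genuine loop of tangles in $P_S\times I$. Its final homeomorphism preserves linking numbers in $S^3$, so does not twist around any strand, and defines an element of $\Mod(W_S)$.

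The diffeomorphism group of a handlebody rel boundary is contractible \cite{Ha}. Hence monodromy identifies the fundamental group of the space of tangles with $\Mod(W_S)$. A generic disc of tangles meets finitely many singularities of codimension two of the projection, and these have finitely many local models \cite{Da,FK}. They give the loops of length at most $s_0$.
\end{proof}

Suppose that a hole is the exterior of a connected sum of $r\ge3$ non-trivial knots. Removing the exteriors of the $r$ summands leaves a \emph{piece} $\Sigma=Q\times S^1$, where $Q$ is planar with $r+1$ boundary circles. We denote the hole by $E(\Sigma)$, and call $\Sigma$ essential if $E(\Sigma)$ is. It is then vertical in a composing space of the JSJ decomposition. We compare pieces up to isotopy.

A loop $\varphi$ \emph{preserves} $\Sigma$ if $\varphi(\Sigma)$ is isotopic to $\Sigma$ in a window where they are essential. It then induces a mapping class $\theta(\varphi)$ of the punctured sphere $\operatorname{int}Q$, which fixes the outer puncture and may reverse orientation. Let $B(\Sigma)$ be the commutator subgroup of $\Mod(\Sigma)$. We regard its elements as loops, by Lemma \ref{l:monodromy}, and call them pseudo-Anosov when their images under $\theta$ are.

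Recall from \cite{Iv} that a pseudo-Anosov class has virtually cyclic centraliser, and that two independent ones have finite common centraliser. High powers of two independent ones generate a free, purely pseudo-Anosov group. We also need the following.
\begin{itemize}
\item[(P1)] By (H1) and (H2), pieces that are essential and isotopic in a window are isotopic in every smaller window containing both. The class $\theta$ depends on neither the window nor the isotopy.
\item[(P2)] The group $\Mod(\Sigma)$ is the product of a pure braid group and a free abelian group. So $\theta$ embeds $B(\Sigma)$ as the commutator subgroup of the pure mapping class group of $\operatorname{int}Q$. The pure group is torsion-free, and some finite set of pseudo-Anosov classes in $\theta(B(\Sigma))$ has trivial centraliser. A homeomorphism with $\theta=1$ only twists $\Sigma$ along its fibres, and commutes with $B(\Sigma)$.
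\item[(P3)] A pseudo-Anosov element of $B(\Sigma)$ preserves only those pieces that contain $\Sigma$ or are disjoint from it. It has infinite order on the former, and is pseudo-Anosov only on $\Sigma$.
\item[(P4)] Every subgroup of $\Mod(W)$ has a subgroup $H_0$ of finite index whose second derived subgroup lies in a product $\prod B(\Sigma_j)$ over disjoint essential pieces, and projects onto a group containing independent pseudo-Anosov elements in each factor.
\end{itemize}
For (P4), note that up to finite index $\Mod(W)$ is generated by the groups of its composing spaces, together with central abelian groups coming from the other JSJ components. The $\Sigma_j$ lie over those components of the canonical reduction \cite{Iv} on which $H_0$ is not virtually cyclic. Commutators are supported on them up to central twists, and these disappear in second commutators.

\section{Local properties}\label{s:local}

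Fix a quasi-isometry between $\G=\G_S(K)$ and $\G'=\G_S(K')$, and a quasi-inverse. The two graphs play symmetric roles in this section. Join every vertex of either graph to its image, and attach a \emph{cell} to each loop of length at most $s_1$ in the resulting graph. If $s_1\ge s_0$ is large enough, each move is joined by a cell to a bounded path in the other graph. In this way every path has a \emph{copy} in the other graph, and the copy of a product is the product of the copies.

Fix $s$ so that the copies of cells, in either graph, have length at most $s$, and call loops of length at most $s$ \emph{short}. Write $\alpha\simeq\beta$ if two bounded loops are homotopic across a bounded number of cells. Loops at nearby diagrams are compared through the evident connecting path. A loop is \emph{null} if it is $\simeq1$. A null loop in either graph is a bounded product of conjugates, by bounded paths, of short loops of that graph.

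\begin{defi}
A piece is \emph{$A$-rigid} if it is essential in every window of size at most $A$ containing it, and every loop of length at most $A$ that bounds a disc of at most $A$ cells preserves it, with $\theta=1$.
\end{defi}

As a hypothesis, \emph{rigid} means $A$-rigid for a level $A$ that is large in terms of the bounds in the statement. As a conclusion, it means that any prescribed level is reached when the levels in the hypotheses are large enough. Bounds in conclusions do not depend on these levels. A rigid piece stays rigid when carried along a bounded path, and its bounded subpieces are rigid.

\begin{lemma}\label{l:commute}
Let $\Sigma$ be a bounded rigid piece, $a\in B(\Sigma)$ a bounded pseudo-Anosov element, and $\varphi$ a bounded loop with $\varphi a\simeq a\varphi$. Then $\varphi$ preserves $\Sigma$, and $\theta(\varphi)$ commutes with $\theta(a)$. Conversely, if $\varphi$ preserves $\Sigma$ and $\theta(\varphi)=1$, then $\varphi b\simeq b\varphi$ for all bounded $b\in B(\Sigma)$.
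\end{lemma}
\begin{proof}
By rigidity, $\varphi a\varphi^{-1}$ preserves $\Sigma$ and acts on it as $a$ does. It is a pseudo-Anosov element of $B(\varphi\Sigma)$, so $\varphi\Sigma=\Sigma$ by (P3). For the converse, the tame loops $\varphi b\varphi^{-1}$ and $b$ have the same monodromy in a bounded window, by (P1) and (P2).
\end{proof}

We now construct rigid pieces. Let $\mathsf u$ and $\mathsf v$ be the positive and negative curls on the left of an oriented strand. The strings $\mathsf u^2(\mathsf{vu})^i\mathsf v^2$ with $1\le i\le1300$ are called \emph{letters}. Occurrences of letters, read in either direction, never overlap. In each graph we will only use diagrams at bounded distance from a single one. So we can select thirteen letters that account for less than $2\%$ of the crossings of each of these diagrams.

A \emph{pillar} is a square-free word in the first three selected letters; by Thue's theorem there are pillars of every length. The other ten letters are called \emph{kinds}. The \emph{score} of an oriented strand, for a given kind, is the number of times that letter is read along it, minus the number of its passages through crossings that belong to no selected letter. Fix an odd number $w>9s$.

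\begin{defi}
A \emph{decoration} of \emph{strength} $D$ of a hole $E$ modifies the diagram as follows.
\begin{enumerate}
\item Push out $w$ disjoint fingers from the knot, avoiding $E$. Each starts and ends outside the projection of $E$, and its core, closed up vertically through the top, generates $H_1(V(E))$.
\item Insert pillars of length $D$ just before the base of each finger, and at its tip.
\item Choose a kind, and a strand whose score is maximal up to a bounded error and whose initial point lies outside the projection of $E$. Insert there $D$ copies of that letter, called the \emph{anchor}.
\end{enumerate}
\end{defi}

A bounded hole has decorations with bounded fingers, and we only use these. The anchor can be placed outside any given bounded window. After decorating, $E$ lies in a window of size independent of $D$, which omits the inserted strings.

\begin{prop}\label{p:decor}
If a bounded hole $E$ has a decoration of large strength, then the bounded essential pieces of $E$ are rigid. This remains true if a bounded number of decorations of other kinds, and of any strength, are wholly or partly added at other points.
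\end{prop}
\begin{proof}
We first show that a bounded loop $\varphi$ moves arcs a bounded distance along the knot. Let $M$ be the maximal score before decorating. Inserting other selected letters, or performing a bounded number of moves, changes scores by $O(1)$, independently of all strengths. So there is a strand $J$, beginning with the anchor, of score $M+D-O(1)$. Any strand with such a score contains all but $O(1)$ letters of the anchor, read forwards. It also contains at most a tenth of the arcs, since selected letters are rare. This applies to $\varphi(J)$ and $\varphi^{-1}(J)$. Hence $\varphi$ preserves the direction of the knot, and each of $\varphi^{\pm1}$ moves the initial point of $J$ forwards by at most $O(1)$, or backwards by at most a tenth of the knot. The two displacements are opposite up to $O(1)$, so they are bounded.

A long stretch of a pillar that is not touched by $\varphi$ is therefore fixed, as a small non-zero shift would produce a square. Write a given null loop as a bounded product of conjugates $\gamma\delta\gamma^{-1}$ of short loops. Choose in each pillar an arc, its \emph{pin}, which is fixed by all these loops and lies outside any prescribed bounded window. Let $W^*$ be the window of all arcs other than the pins.

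Let $k_j$ be the strand from the base pin to the tip pin of the $j$th finger, and $\bar k_j$ its closure through the top. Since $\bar k_j$ generates $H_1(V(E))$, the hole $E$ is essential in $S^3\setminus\bar k_j$. So it is essential in $W^*$, and in the prescribed window. Let $E^*$ be the maximal hole of $W^*$ containing it. By (H1), all essential holes of $E^*$ are essential in every $S^3\setminus\bar k_j$.

Carry all this to the diagram where a short loop $\delta$ is based. Since $w>9s$, some $k_j$ is not touched by $\delta$. Its ends are fixed, so all its arcs are fixed. By Lemma \ref{l:mod}, applied to the window of the support of $\delta$, the monodromy of $\delta$ is supported in holes whose projections miss that of $k_j$. The latter projection is connected, so each such hole lies in a ball disjoint from $\bar k_j$. In $W^*$ it is therefore either inessential, or isotopic into a maximal hole other than $E^*$. Thus each $\delta$, and hence the null loop, has trivial component in $\Mod(E^*)$.
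\end{proof}

\begin{defi}
Pieces $\Sigma$ and $\Sigma'$ of corresponding diagrams in the two graphs are \emph{matched} if there are independent pseudo-Anosov elements $a_1,a_2\in B(\Sigma)$, and independent pseudo-Anosov elements $a_1',a_2'\in B(\Sigma')$, with $a_i\simeq a_i'$.
\end{defi}

\begin{prop}\label{p:exist}
A bounded rigid piece $\Sigma$ is matched with a bounded piece. The matching loops can be taken to be words in any two given bounded independent pseudo-Anosov elements of $B(\Sigma)$.
\end{prop}
\begin{proof}
In the group generated by the given elements, choose two values of $\Lambda$ that generate a free, purely pseudo-Anosov group $H$ of rank two. Their copies are tame by Lemma \ref{l:law}, so they define a homomorphism $H\to\Mod(W')$ for a bounded window $W'$. There are finitely many possibilities for it, so all the choices below are bounded. By (P4), a non-abelian subgroup $H_1\le H$ maps to a product $\prod B(\Sigma_j')$. Write $h_j$ for the components of $h\in H_1$, so that $h\simeq\prod h_j$.

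If $h\ne1$, each $h_j$ commutes with $h$, so by Lemma \ref{l:commute} its copy preserves $\Sigma$. The classes $\theta(h_j)$ on $\Sigma$ commute, and their product is $\theta(h)$. Hence one of them is pseudo-Anosov and shares a power with $\theta(h)$. For two non-commuting elements $h,k\in H_1$ this must happen at the same index, say $1$, because components with different indices commute. For any element of $H_1$, the product of its other components commutes with $h_1$ and $k_1$, so its class on $\Sigma$ lies in a finite group $Z$.

Choose $u,v\in H_1$ with $u_1,v_1$ independent and pseudo-Anosov on $\Sigma_1'$, and replace them by high powers divisible by $|Z|$. Now $u_1,v_1$ generate a free, purely pseudo-Anosov group on $\Sigma'_1$. The product of the other components of $u$ has $\theta=1$ on $\Sigma$, so it commutes with $v$. Therefore
\[[u^i,v]\simeq[u_1^i,v]\simeq[u_1^i,v_1]\qquad(i=1,2),\]
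and these loops match $\Sigma$ with $\Sigma_1'$.
\end{proof}

\begin{prop}\label{p:rigid}
A bounded piece $\Sigma'$ matched with a bounded rigid piece $\Sigma$ is rigid.
\end{prop}
\begin{proof}
After taking powers, the matching loops generate free, purely pseudo-Anosov groups on both sides. If $\Sigma'$ were inessential in a bounded window, then $a_1'$ would be null, and so would $a_1$. This contradicts the rigidity of $\Sigma$.

We claim that a \emph{tame} null loop $\nu$ preserves $\Sigma'$, with $\theta(\nu)$ of finite order. Take a bounded window containing $\Sigma'$ and the support of $\nu$. Decorate the maximal hole containing $\Sigma'$, with fingers avoiding all maximal holes, and with strings inserted outside the window. By Lemma \ref{l:mod}, the monodromies of $\nu,a_1',a_2'$ preserve the decorated knot. They therefore define loops at the decorated diagram which are bounded independently of the strength $D$. These are homotopic to the old loops across a number of cells bounded in terms of $D$. Fix a large $D$, and let the level of $\Sigma$ be large in terms of $D$. Carry $\Sigma$ along the copy of the decorating path.

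In the decorated diagram $\Sigma'$ is rigid. Proposition \ref{p:exist} matches it with a piece $\Sigma_1$ through loops $c_i\simeq c_i'$, where the $c_i'$ are words in $a_1',a_2'$, with all bounds independent of $D$. By the rigidity of $\Sigma$, the loop $c_1$ acts on $\Sigma$ as the same word in $a_1,a_2$. So $\Sigma_1=\Sigma$ by (P3). By the rigidity of $\Sigma$ again, the copy of $\nu$ preserves $\Sigma_1$ with $\theta=1$. By (P1) and (P2) it commutes with $c_1$ and $c_2$, through homotopies bounded \emph{independently of $D$}. So $\nu$ commutes with $c_1'$ and $c_2'$ in the same sense, and Lemma \ref{l:commute} applies in the decorated diagram. The component of $\nu$ in the maximal hole is unchanged by decorating, so the claim follows.

Now let $\varphi$ be any null loop, and $h\in B(\Sigma')$ bounded and pseudo-Anosov. The claim applies to $\nu=[\varphi,h]$, so $\varphi h\varphi^{-1}=\nu h$ preserves $\Sigma'$. By (P3), $\varphi\Sigma'$ is equal to $\Sigma'$ or disjoint from it. In the second case $\theta(\nu)=\theta(h)^{-1}$ has infinite order, so $\varphi$ preserves $\Sigma'$. Then $\theta(\nu)$ is pure and of finite order, hence trivial. Letting $h$ range over the finite set in (P2), we get $\theta(\varphi)=1$.
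\end{proof}

\begin{prop}\label{p:unique}
The match of a bounded rigid piece is unique. Disjoint pieces have disjoint matches. The matches of nested pieces lie in the same maximal hole of any bounded window containing both.
\end{prop}
\begin{proof}
Let $\Sigma'$ and $\Sigma''$ both match $\Sigma$; they are rigid. They are not disjoint, since a pseudo-Anosov class on $\Sigma$ cannot commute with two independent ones. If they differ, we may assume that some boundary torus of $\Sigma'$ cannot be isotoped off $\Sigma''$. Let $T$ be a Dehn twist along it, in a direction other than the fibre. As $T$ commutes with $B(\Sigma')$, its copy preserves $\Sigma$, and a bounded power $T^k$ has $\theta=1$ there. So $T^k$ commutes with the loops matching $\Sigma$ and $\Sigma''$. It thus preserves $\Sigma''$ and acts on it with finite order, which is false.

If two pieces are disjoint, their matching loops commute. By Lemma \ref{l:commute} and (P3) their matches are disjoint. If two pieces are nested, their matching loops do not all commute, whereas loops supported in different maximal holes do.
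\end{proof}

A \emph{pair} is a knot together with a piece. We consider paths and homotopies of pairs that are unions of bounded families, each taking place in a bounded window. After a perturbation, a path consists of moves, along which the piece is carried, and of isotopies of the piece. Likewise a homotopy is tiled by cells. We call them rigid if all their pairs are. By Propositions \ref{p:exist}--\ref{p:unique}, \emph{a rigid path or homotopy in one graph has a matching one in the other, and loops match loops.}

\begin{lemma}\label{l:paths}
Every path of pairs can be decorated so as to become rigid. Up to rigid homotopy, the result depends only on the homotopy class of the path and the decorations at its ends. Growing the decorations is a homotopy from the path to its decorated version, and this homotopy is rigid if the path was sufficiently rigid.
\end{lemma}
\begin{proof}
A decoration of $E(\Sigma)$ for one pair also decorates all nearby pairs. Given disjoint decorations $d_1,d_2$ of different kinds, pass from one to the other by growing $d_2$ and then retracting $d_1$. This transition is rigid by Proposition \ref{p:decor}. For three such decorations, the transitions compose correctly up to rigid homotopy: in the cube parametrising their partial growth, use the three faces on which one decoration is complete.

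Given up to nine decorations, general position provides another, of a new kind and disjoint from them all. So transitions between arbitrary decorations can be defined through an auxiliary one. By the previous paragraph they are independent of that choice, compose correctly, and are locally constant in the pair. Now cover each bounded family by finitely many decorated neighbourhoods, and glue by transitions. There are finitely many families, so the fingers are bounded and one strength serves for all of them. It can later be raised by a transition to a parallel decoration. The last assertion holds when the level of the original path is large in terms of the strength.
\end{proof}

\section{Global properties}\label{s:global}

From now on $K$ is non-trivial. We work near a special diagram $x\in\G$. Draw $K$ as a long knot in a disc, and replace it by $w$ parallel strands, running in a knotted tube. Join their ends outside the disc by $w$ disjoint arcs, in a zigzag, so that the result is again a diagram of $K$. On each outer arc insert a string of $m^2$ curls $\mathsf u,\mathsf v$, so that no substring of length $m$ occurs twice in $x$. For large $m$, such strings can be cut from a de Bruijn sequence.

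The arcs meeting the disc form the \emph{core}, which is independent of $m$. The exterior of the tube is a hole $E_K$ in the window of the core, and it carries the group of $K$. The number $m$ is chosen last, after all bounds, levels and strengths. Let $z\in\G'$ be the image of $x$; its crossing number tends to infinity with $m$.

\begin{lemma}\label{l:base}
In any window that contains the core and omits an arc of each string, $E_K$ is the only maximal hole. Null loops at $x$ act trivially on the knot group, and the bounded essential pieces of $E_K$ are rigid.
\end{lemma}
\begin{proof}
Cut the window along vertical discs around the core, and then along the discs between adjacent parallel strands. What remains is $E_K$ and some handlebodies, since outside the disc there are only disjoint arcs with curls. Incompressible tori can be isotoped off all these discs, which proves the first claim.

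A bounded loop fixes every untouched substring of length $m$, because there is no other place to carry it to. So we can choose pins in the strings, and repeat the last two paragraphs of the proof of Proposition \ref{p:decor}, with the parallel strands as the $k_j$. A null loop has trivial component in $\Mod(E_K)$, hence trivial monodromy in $W^*$.
\end{proof}

Suppose that $E(\Sigma)$ lies in a ball in the complement of the knot. A \emph{position} of $\Sigma$ is a homotopy class of paths in this complement from the top to $E(\Sigma)$. The knot group acts freely and transitively on the set $\Pos(\Sigma)$ of positions, and paths of pairs transport positions.

If $\Sigma$ is essential in a window, the maximal hole containing it also lies in a ball in the knot complement, by (H1). By (H2), the positions of all pieces in that maximal hole are canonically identified. In particular, a loop that preserves $\Sigma$ acts on $\Pos(\Sigma)$. The next lemma controls this action, and holds in either graph.

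\begin{lemma}\label{l:fixed}
There is a universal constant $C$ with the following property. Let $\Sigma_1,\dots,\Sigma_N$ be disjoint bounded rigid pieces, whose holes lie in balls in the knot complement. Let $\varphi$ be a loop of length $\ell<N/C$ preserving each of them. Then some bounded positive power of $\varphi$ fixes an arc, and a position of one of the $\Sigma_i$.
\end{lemma}
\begin{proof}
Call a vertical segment a \emph{cord} if each of its ends lies on the top, the bottom or the knot. Relative to its boundary, a window is homotopy equivalent to a complex whose $1$-cells are the cords at its regions, arcs and crossings, and whose $2$-cells have at most three sides. The triangles are those of the octahedral decomposition. On each side of an arc there is one with corners (top, arc, bottom). At each crossing there are two with corners (top, overpass, underpass), and two with corners (overpass, underpass, bottom). The loop $\varphi$ touches at most $C\ell$ triangles, and carries the others injectively to triangles.

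Let $W$ be a bounded window containing the pieces, and $\mathcal T$ the tree dual to the lifts of their boundary tori in the universal cover. The corners of a lifted triangle give three vertices of $\mathcal T$. Say that the triangle \emph{serves} $\Sigma_i$ if their median is a lift of $\Sigma_i$. A triangle serves at most one piece.

\emph{Every piece is served.} Collapse each boundary component in the universal cover of the $2$-skeleton. The result is simply connected, and maps equivariantly to $\mathcal T$, taking cords to geodesics and triangles to tripods. If $\Sigma_i$ is not served, the preimage of its lifts is a union of disjoint tracks. The stabiliser of a track preserves two boundary components of a lift of $\Sigma_i$, so it lies in the cyclic group of the fibre. Thus $\pi_1W$ acts on the tree dual to the tracks with cyclic edge groups, and $\pi_1\partial W$ fixes a vertex. There is no global fixed point, since there is none in $\mathcal T$. Such an action gives a closed incompressible surface of positive genus whose group lies in an edge group \cite[Section 2.3]{CS}, which is absurd.

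\emph{Serving is stable.} Let $W_0$ be a bounded window containing the pieces and the touched arcs. Triangles outside it serve nothing. Choose increasing windows with $W_k\supset\varphi^{\pm1}(W_{k-1})$. The minimal number of intersections of a cord with a boundary torus, up to homotopy in $W_k$, does not increase with $k$. For the triangles of $W_1$ these numbers are therefore constant on an interval of values of $k$, which is bounded but as long as we wish. They determine how often each leg of a tripod crosses each torus, and hence which piece is served. On this interval the tripods do not fold. So a serving triangle determines a position, independent of $k$: descend vertically to its highest corner, and follow the tripod to its median.

Work in the middle of this interval. Since $\varphi(W_k)$ lies between $W_{k-1}$ and $W_{k+1}$, the image of an untouched triangle serving $\Sigma_i$ again serves $\Sigma_i$. As $N>C\ell$, some $\Sigma_i$ is served by no touched triangle. Then $\varphi$ permutes the bounded, non-empty set of triangles serving it. A bounded power fixes one of them, together with an adjacent arc and the position it determines.
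\end{proof}

Let $\tau$ be a loop supported in the core, whose monodromy is the Dehn twist along $\partial E_K$ in the direction of the longitude of $K$. Fix $N\ge2$ such that $N/C$ exceeds both $s$ and the length of any copy of $\tau$. Let $F$ be the exterior of the connected sum of $3N$ right-handed trefoils.

\begin{defi}
A \emph{probe} is a pair in $\G'$, at bounded distance from $z$, whose piece is the composing space of a bounded copy of $F$ that is inessential in some bounded window.
\end{defi}

This window may be much larger than the level at which the probe is rigid.

\begin{prop}\label{p:flat}
Let $\Sigma$ be the match of a rigid probe.
\begin{enumerate}
\item When carried to $x$, the hole $E(\Sigma)$ lies in a ball in a bounded window, in the same component as $E_K$. In particular $\Pos(\Sigma)$ is defined.
\item The copy in $\G$ of any cell at the probe acts trivially on $\Pos(\Sigma)$.
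\end{enumerate}
\end{prop}
\begin{proof}
The probe is inessential in a bounded window, so the matching loops are null, for a bound independent of $m$. By Lemma \ref{l:base}, $\Sigma$ is not an essential piece of $E_K$, and so it is inessential in any bounded window of $x$ containing it and the core. Every region of $x$ other than a monogon borders the core, so a bounded enlargement puts $E(\Sigma)$ and $E_K$ in one component.

Group the summands of $F$ in threes, to obtain $N$ disjoint subpieces of the probe. By Propositions \ref{p:rigid} and \ref{p:unique} their matches are rigid and disjoint, and lie in the same maximal hole as $\Sigma$. The copy $\varphi$ of a cell is short and null, so it preserves them. By Lemma \ref{l:fixed}, a power of $\varphi$ fixes a position of $\Sigma$. By Lemma \ref{l:base}, $\varphi$ commutes with the action of the knot group on $\Pos(\Sigma)$. The permutations with this property form a copy of the knot group, acting freely. Knot groups are torsion-free, so $\varphi$ acts trivially.
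\end{proof}

Fix a \emph{base probe}, consisting of a copy of $F$ in a small ball $B_0$ in the complement of $z$. Decorate it, and let $\Pos$ be the set of positions of its match. Given a loop of probes $\lambda$, decorate it by Lemma \ref{l:paths}, take the matching loop, and transport positions along that loop. We obtain a permutation $\omega(\lambda)$ of $\Pos$. By Lemma \ref{l:paths} and Proposition \ref{p:flat}, \emph{$\omega$ is a homomorphism and is invariant under homotopy. On a sufficiently rigid loop it can be computed without decorating.} As strengths can be raised, the definitions for different bounds agree.

Let $G$ be the group of permutations of $\Pos$ that commute with the knot group; it is isomorphic to the group of $K$. If the loop of diagrams underlying $\lambda$ is a product of null loops, then $\omega(\lambda)\in G$ by Lemma \ref{l:base}.

\section{Completeness of the quasi-isometry type}\label{s:complete}

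Let $G'$ be the group of $K'$. Moving $B_0$ around the complement of $z$, with the base probe inside, gives loops of probes called \emph{translations}. This complement has a cell structure with each cell in a bounded window. So $\omega$ defines a homomorphism on the fundamental group $G'\times\Z/2$ of the space of embeddings of $B_0$. As $G$ is torsion-free, we obtain
\[\Psi\colon G'\longrightarrow G.\]
Moving the copy of $F$ inside $B_0$ gives a group $\mathcal I$ of \emph{internal} loops, which commute with translations up to homotopy.

\begin{lemma}\label{l:fibre}
\mbox{}
\begin{enumerate}
\item The group $\omega(\mathcal I)$ is solvable.
\item On bounded loops of probes with constant diagram, $\omega$ takes values in $\Psi(G')\omega(\mathcal I)$.
\item If a bounded loop of probes $\lambda$ induces the automorphism $\alpha$ of $G'$, based at the probe, then $\omega(\lambda)\Psi(t)\omega(\lambda)^{-1}=\Psi(\alpha(t))$. Moreover $\omega(\lambda)$ normalises $\Psi(G')\omega(\mathcal I)$.
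\end{enumerate}
\end{lemma}
\begin{proof}
By \cite{Ha}, $\mathcal I$ is the mapping class group of the pair $(B_0,F)$ rel $\partial B_0$. The classes that are trivial on $F$ come from a punctured solid torus, and form a finitely generated abelian group. So do the classes of $F$ with $\theta=1$. Hence $\ker\theta$ is polycyclic. Braiding the summands gives a homomorphism from the braid group on $3N$ strands to $\mathcal I$, whose image has index at most $2$ modulo $\ker\theta$. In particular $\mathcal I$ is finitely presented, so only bounded homotopies are involved. The commutator subgroup of this braid group is finitely generated and perfect \cite{GoLi}. It dies in $G$, because every non-trivial finitely generated subgroup of a knot group surjects onto $\Z$ \cite{HS}. This proves (1).

A loop as in (2) extends to an ambient isotopy of a bounded window $W\supset B_0$. The complement of $F$ is the connected sum of $W$ and a solid torus, so its reducing sphere $\partial B_0$ is unique up to isotopy. We may therefore assume that $B_0$ returns to itself. The loop is then a translation followed by an internal loop.

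For (3), carry the whole translation $t$ along an ambient isotopy realising $\lambda$. This gives a homotopy, made of bounded families, from $\lambda t\lambda^{-1}$ to a translation along $\alpha(t)$. In the same way, the conjugates of the generators of $\mathcal I$ are homotopic to loops as in (2).
\end{proof}

\begin{prop}\label{p:index}
The image of $\Psi$ has finite index in $G$.
\end{prop}
\begin{proof}
We first realise any prescribed finite set of elements $g\in G$ by bounded loops of probes. Start from the match of the decorated base probe, and carry it to $x$. By Proposition \ref{p:flat} its hole lies in a ball. Move this ball around $g$, inside a bounded window containing $E_K$, and return along the first path. By Lemma \ref{l:paths} this loop of pairs can be made rigid, without changing its base point or its effect on positions. The matching loop $\lambda_g$ is a bounded loop of probes, its underlying loop is null, and $\omega(\lambda_g)=g$. Taking generators of $G$, we see from Lemma \ref{l:fibre}(3) that $\Psi(G')$ and $\Psi(G')\omega(\mathcal I)$ are normal.

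Next we show that $\Psi(G')$ is not abelian. Let $\lambda_1,\dots,\lambda_4$ be values of $\Lambda$ on loops $\lambda_g$. Their underlying loops are null and, by Lemma \ref{l:law}, supported in a common bounded window. After a bounded translation, we may assume that $B_0$ lies beside an arc outside this window, away from the moves. Let $\pi_i$ perform the moves of $\lambda_i$ while leaving the probe where it is. Then $\lambda_i\pi_i^{-1}$ is homotopic to a loop with constant diagram. So $\omega(\lambda_i)$ and $\omega(\pi_i)$ agree modulo $\Psi(G')\omega(\mathcal I)$.

Give the probe a stationary decoration, away from the moves. The $\pi_i$ become rigid loops, with lengths independent of its strength. By Lemma \ref{l:law} the copy of $\Lambda(\pi_1,\dots,\pi_4)$ in $\G$ is supported in a bounded window, in which the match of the probe is essential. By Lemma \ref{l:mod} it fixes a path from the top to each maximal hole, and hence a position of the match. As it is null, $\omega(\Lambda(\pi_1,\dots,\pi_4))=1$. Therefore
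\[\omega(\Lambda(\lambda_1,\dots,\lambda_4))\in\Psi(G')\omega(\mathcal I).\]
Apply this to two disjoint sets of $16$ free generators of a free subgroup of $G$. We find a non-abelian free group in $\Psi(G')\omega(\mathcal I)$. Since $\omega(\mathcal I)$ is solvable and commutes with $\Psi(G')$, the latter is not abelian.

Finitely generated subgroups of $G$ are finitely presented \cite{Sc}. A finitely presented normal subgroup of a finitely generated group of cohomological dimension $2$ is free or has finite index \cite{Bi}. But $\Psi(G')$ is not free, since it is non-abelian and has cyclic abelianisation.
\end{proof}

\begin{prop}\label{p:peripheral}
If $K$ is not a torus knot, then $\Psi$ maps a peripheral subgroup of $G'$ into a peripheral subgroup of $G$.
\end{prop}
\begin{proof}
Carry the match of the base probe to $x$, and move its hole into a small ball beside one of the long strings. Decorate it there, away from the core. We get a rigid piece $\Sigma$, matched with a rigid probe $\Sigma'$, and a bounded path of probes through which we may take $\Sigma'$ as base point. At the new diagram, $\tau$ is still a loop of the same length. It fixes $\Sigma$ and one of its positions, and it acts on $G$ as conjugation by a longitude $l$.

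The matches of the $N$ subpieces of $\Sigma'$ lie in the same maximal hole as $\Sigma$. That hole lies in a ball in the knot complement, so it is not the maximal hole containing $E_K$. Hence $\tau$ commutes with all the matching loops. By Lemma \ref{l:commute}, its copy $\sigma$ preserves $\Sigma'$ and each of the $N$ subpieces. By Lemma \ref{l:fixed} and the choice of $N$, some power $\sigma^p$ fixes an arc and a position of the probe.

Base $G'$ at the probe through this position. The automorphism induced by $\sigma^p$ then fixes pointwise the peripheral subgroup $P'$ defined by the vertical path to the fixed arc. By Lemma \ref{l:fibre}(3), $\Psi(P')$ commutes with $l^p$. The centraliser of a non-trivial peripheral element is the peripheral subgroup, unless the element is a power of the fibre of a Seifert component adjacent to the boundary \cite{JS}. That fibre is a meridian or a cabling slope, and is not null-homologous. So $\Psi(P')$ is peripheral.
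\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Mirror images have isomorphic graphs. Conversely, suppose that the graphs are quasi-isometric. If $K$ is non-trivial, then $G'$ is non-abelian by Proposition \ref{p:index}. By symmetry we may assume that both knots are non-trivial. We then have homomorphisms $\Psi\colon G'\to G$ and $\Psi'\colon G\to G'$, whose images have finite index.

Suppose that $K$ is not a torus knot. Every endomorphism of $G$ with image of finite index is an automorphism \cite{BGHM}, so $\Psi\Psi'$ is one. Thus $G'$ has a subgroup of finite index with trivial centre, and $K'$ is not a torus knot. Then $\Psi'\Psi$ is an automorphism too, so $\Psi$ is an isomorphism. It respects the peripheral structure by Proposition \ref{p:peripheral}, so the exteriors are homeomorphic \cite[Corollary 6.5]{Wa}. Knots with homeomorphic exteriors agree up to mirroring \cite{GL}.

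By symmetry, it remains to consider torus knots of types $(p,q)$ and $(p',q')$, which we may take positive. Dividing by the centres, $\Psi$ induces a homomorphism $\Z/p'*\Z/q'\to\Z/p*\Z/q$ with image of finite index $d$. This image is infinite and generated by two elements of finite order, so it is $\Z/p_1*\Z/q_1$ with $p_1\mid p'$ and $q_1\mid q'$. Comparing Euler characteristics,
\[d\Bigl(1-\frac1p-\frac1q\Bigr)=1-\frac1{p_1}-\frac1{q_1}\le1-\frac1{p'}-\frac1{q'}.\]
The same holds with the knots exchanged. Hence $d=1$, $p_1=p'$ and $q_1=q'$, and so $\{p,q\}=\{p',q'\}$.
\end{proof}

Two questions remain open.

\begin{ques}
Does Theorem \ref{t:main} hold for the planar Reidemeister graph?
\end{ques}
\begin{ques}
Links are not determined by their exteriors. Can inequivalent links with homeomorphic exteriors have quasi-isometric Reidemeister graphs, other than by mirroring?
\end{ques}

\end{document}
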